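\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}

\begin{document}

\title[Large samples and the density of the limit]{Urn models with random multiple drawing and random addition: large samples and the density of the limit proportion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-color urn with random multiple drawing and random addition of Crimaldi, Louis and Minelli, in the case of equal reinforcement means. We replace their boundedness assumptions by second moment conditions and we allow samples of {\em any size}. When the two reinforcements differ, the proportion of a color has a limit in $(0,1)$ if and only if the sampled fractions of the urn are square summable. We extend the almost sure conditional CLT to this range. We then strengthen it to convergence in {\em total variation}, so that the limit proportion has a {\em density}. If the sample sizes depend on the past, this requires a square-Dini rate for their conditional moments. The rate is optimal: at any slower monotone rate, the limit can be singular.
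\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A process is \emph{reinforced} when the past occurrences of an event make it more likely in the future. In the basic example, the P\'olya urn, the proportion $Z_n$ of a color converges to a Beta random variable. For most generalizations no formula for the law of the limit $Z$ is known. One then asks when $Z$ lies in $(0,1)$, how $Z_n$ fluctuates around $Z$, and whether $Z$ has a density.
\smallskip

For single draws and random reinforcements with equal means, a Central Limit Theorem (CLT) in the sense of almost sure conditional convergence \cite{Cr09} and the absence of atoms are proven in \cite{AMS}, which also discusses the problem of absolute continuity. Weaker moment conditions are treated in \cite{Zh,ZHCC}. With i.i.d.\ integer reinforcements, these urns can be embedded in independent branching processes, one for each color. A multiple drawing couples the colors, and this tool is lost.
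\smallskip

For multiple drawing with a constant sample size, densities are obtained in \cite{CW,KS} for balanced urns and in \cite{ALS} for a bounded i.i.d.\ reinforcement factor common to both colors. CLTs for a random sample size and a common factor are in \cite{Cr16}. The model with a random sample size $N_n$ and two random factors $A_n,B_n$ is due to Crimaldi, Louis and Minelli \cite{CLM}. Their main result assumes that $A_n,B_n,N_n$ are {\em uniformly bounded}, that $E[A_n]=E[B_n]$, and that the first two (conditional) moments converge. It states that the conditional law of $\sqrt n(Z_n-Z)$ converges {\em weakly}, almost surely, to a Gaussian law. As a consequence, $Z$ has no atoms. Exact growth rates and statistical tests are given in \cite{CLM2,YHLB}. The paper \cite{YHLB} allows several colors and reinforcements with bounded third moments, but its sample sizes are still bounded.
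\smallskip

In this paper we improve the main result of \cite{CLM} in its range and in its conclusion. Let $\rho_n$ be the fraction of the urn which is sampled at time $n$.
\begin{itemize}
\item If $\lim_nE[(A_n-B_n)^2]>0$, then, for {\em every} sampling rule, $Z_n$ has a limit in $(0,1)$ exactly when $\sum_n\rho_n^2<+\infty$ (Theorem~\ref{th-threshold}). For samples of size $\exp(n^\beta)$, this means $\beta<1/2$.
\item In this range the CLT holds under a variance condition and a Lindeberg condition (Theorem~\ref{th-clt}). In particular, the theorem of \cite{CLM} holds under second moment conditions.
\item The CLT holds in {\em total variation}, and $Z$ has a {\em density} (Theorem~\ref{th-tv}). For i.i.d.\ reinforcements and i.i.d.\ sample sizes, finite variances suffice. If $N_n$ depends on the past, we ask that its conditional moments converge at a rate $\epsilon_n$ with $\sum_n\epsilon_n^2/n<+\infty$.
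\item This rate condition is {\em optimal} (Theorem~\ref{th-singular}). In particular, the assumptions of \cite{CLM} do not imply that $Z$ has a density.
\end{itemize}
To our knowledge, no density result was available for multiple drawing with two different random factors. The result in total variation is proven for regularly growing samples (condition (R) below), and not in the full generality of Theorem~\ref{th-clt}. We do not treat infinite variances or more than two colors.
\smallskip

The use of $\ln(Z_n/(1-Z_n))$ is taken from \cite{CLM}, and a square summability criterion appears for time-dependent P\'olya urns in \cite{Pe}. Our main tool is an $L^2$ energy inequality for martingale tails (Lemma~\ref{lemma-tv}). It shares with \cite{FP} the idea of comparing the last increments with a Gaussian variable whose variance is frozen. The square-Dini threshold has an analogue for elliptic measures \cite{FJK}, and singular transition probabilities for diffusions go back to \cite{FK}. Our counterexample adapts the lacunary series argument for Riesz products \cite[Ch.~V]{Zy}.
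\smallskip

Section~\ref{model} describes the model. Section~\ref{results} contains the results on almost sure convergence, the CLTs and the existence of the density. Section~\ref{examples} gives examples, including the singular one. The appendix contains two general limit theorems for martingale tails.

\section{The model}\label{model}

The urn starts with $H_0=a\ge1$ balls of color A and $K_0=b\ge1$ balls of color B. At time $n\ge1$ we draw $N_n$ balls without replacement, and $X_n$ of them have color A. The sample is put back and the composition becomes
\[
H_n=H_{n-1}+A_nX_n,\qquad K_n=K_{n-1}+B_n(N_n-X_n).
\]
We set $S_n=H_n+K_n$, $Z_n=H_n/S_n$, $\rho_n=N_n/S_{n-1}$ and $\Theta_n=A_n\vee B_n$. Moreover,
\[
\F_n=\sigma(N_j,X_j,A_j,B_j:\,j\le n),\qquad \G_n=\F_n\vee\sigma(N_{n+1}),\qquad E_n=E[\,\cdot\,|\F_n].
\]
Throughout the paper we assume the following.
\begin{itemize}
\item[(A1)] $N_n$ takes values in $\{1,\dots,S_{n-1}\}$.
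\item[(A2)] Given $\G_{n-1}$, $X_n$ is hypergeometric with parameters $N_n,S_{n-1},H_{n-1}$.
\item[(A3)] $A_n,B_n$ are positive integers, and $[A_n,B_n]$ is independent of $\G_{n-1}\vee\sigma(X_n)$.
\item[(A4)] $E[A_n]=E[B_n]=m_n\to m$, $E[A_n^2]\to q_A$, $E[B_n^2]\to q_B$ and $E[A_nB_n]\to q_{AB}$. There is a random variable $\Gamma$ with $E[\Gamma^2]<+\infty$ and $P(\Theta_n>x)\le P(\Gamma>x)$ for all $n,x$.
\end{itemize}
For i.i.d.\ reinforcements, (A4) just means equal means and finite variances. We put
\[
d_n=E[(A_n-B_n)^2],\quad d=\lim_nd_n,\quad q(z)=(1-z)^2q_A+z^2q_B+2z(1-z)q_{AB}.
\]
The symbols $O,o,\asymp,\sim$ hold almost surely, possibly with random constants.

We work with $Y_n=\ln(H_n/K_n)$. Let $x_n=X_n/H_{n-1}$ and $y_n=(N_n-X_n)/K_{n-1}$. Then
\[
Y_n-Y_{n-1}=\ln(1+A_nx_n)-\ln(1+B_ny_n)=\eta_n+\zeta_n,
\]
where
\begin{equation}\label{eq-eta}
\eta_n=A_nx_n-B_ny_n=\rho_n(A_n-B_n)+(X_n-N_nZ_{n-1})\Big(\frac{A_n}{H_{n-1}}+\frac{B_n}{K_{n-1}}\Big)
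\end{equation}
satisfies $E[\eta_n|\G_{n-1}]=0$. Both $A_nx_n$ and $B_ny_n$ are at most $\Lambda_n=\Theta_n\rho_n/(Z_{n-1}(1-Z_{n-1}))$. The derivative of $t-\ln(1+t)$ lies in $[0,t]$ for $t\ge0$, and so
\begin{equation}\label{eq-bounds}
|Y_n-Y_{n-1}|\le|\eta_n|\le\Lambda_n,\qquad|\zeta_n|\le|\eta_n|\Lambda_n.
\end{equation}
Finally, $\operatorname{Var}(X_n|\G_{n-1})=\rho_n(1-\rho_n)H_{n-1}K_{n-1}/(S_{n-1}-1)$. With $z=Z_{n-1}$, this gives
\begin{equation}\label{eq-var}
E[\eta_n^2|\G_{n-1},A_n,B_n]=\rho_n^2(A_n-B_n)^2+\frac{\rho_n(1-\rho_n)}{S_{n-1}-1}\,\frac{((1-z)A_n+zB_n)^2}{z(1-z)}.
\end{equation}

\section{Asymptotic results}\label{results}

We repeatedly use the following standard facts. An adapted series converges almost surely on the event where its conditional means and variances are absolutely summable. If its terms are non-negative, the means alone suffice. Moreover, if $\xi_n\to\xi$ almost surely and boundedly, then $E_n[\xi_n]\to E[\xi|\F_\infty]$ almost surely \cite[Th.~2]{BD}.

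\subsection{Almost sure convergence}

\begin{lemma}\label{lemma-product}
The sequences $H_n/\prod_{j\le n}(1+A_j\rho_j)$ and $K_n/\prod_{j\le n}(1+B_j\rho_j)$ converge almost surely to limits in $(0,+\infty)$.
\end{lemma}

\begin{proof}
Since $X_n\le H_{n-1}$ and $H_n\ge H_{n-1}+X_n$, we have $X_n/H_{n-1}^2\le2(1/H_{n-1}-1/H_n)$. Summing and taking expectations, we get
\[
E\Big[\sum_n\rho_n/H_{n-1}\Big]\le2/a.
\]
Given $\G_{n-1}$, the variable $x_n$ has mean $\rho_n$ and variance at most $\rho_n/H_{n-1}$, and it is independent of $A_n$. By Taylor's formula,
\[
\Big|\ln\frac{1+A_nx_n}{1+A_n\rho_n}-\frac{A_n(x_n-\rho_n)}{1+A_n\rho_n}\Big|\le A_n^2(x_n-\rho_n)^2.
\]
Hence $\sum_n\ln\frac{1+A_nx_n}{1+A_n\rho_n}$ is the sum of an $L^2$-bounded martingale and an absolutely convergent series. As $H_n=a\prod_{j\le n}(1+A_jx_j)$, the first claim follows. The second one is symmetric.
\end{proof}

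\begin{theorem}\label{th-threshold}
Almost surely on $\{\sum_n\rho_n^2<+\infty\}$, the sequence $(Z_n)$ converges to a limit $Z\in(0,1)$. If $d>0$, then almost surely on $\{\sum_n\rho_n^2=+\infty\}$ it has no limit in $(0,1)$.
\end{theorem}

\begin{proof}
Let $D_n=\ln(1+A_n\rho_n)-\ln(1+B_n\rho_n)$. By Lemma~\ref{lemma-product}, $(Y_n)$ has a finite limit if and only if $\sum_nD_n$ converges. Since the means are equal,
\[
|E[D_n|\G_{n-1}]|+E[D_n^2|\G_{n-1}]\le C\rho_n^2
\]
for a constant $C$. This proves the first statement.

Let $d>0$. By (A4), there are $L,c>0$ such that $P(A_n\ne B_n,\ \Theta_n\le L)\ge c$ for large $n$. On this event $\rho_n/(1+L)\le|D_n|\le L$. Therefore, for some $c',C'>0$ and large $n$,
\[
E[1-\cos(D_n/L)|\G_{n-1}]\ge c'\rho_n^2,\qquad|E[\sin(D_n/L)|\G_{n-1}]|\le C'\rho_n^2.
\]
Choose $\epsilon\in(0,1)$ with $c'\cos\epsilon-C'\epsilon\ge c'/2$. For a large $k$, set $T_n=\sum_{k<j\le n}D_j/L$, and let $t_k$ be the first $n$ with $|T_n|>\epsilon$. On $\{k<n\le t_k\}$, the addition formula gives
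\[
E[\cos T_{n-1}-\cos T_n|\G_{n-1}]\ge c'\rho_n^2/2.
\]
Thus $E[\sum_{k<n\le t_k}\rho_n^2]\le4/c'$. If $\sum_nD_n$ converges, then $t_k=+\infty$ for all large $k$, and so $\sum_n\rho_n^2<+\infty$.
\end{proof}

\begin{remark}
Beyond the threshold, convergence itself can fail. Suppose that $d>0$ and that $A_n,B_n$ are uniformly bounded, with the same marginal law. Then $\sum_jD_j$ is a martingale with bounded increments. Hence $\liminf_nZ_n=0$ and $\limsup_nZ_n=1$ almost surely on $\{\sum_n\rho_n^2=+\infty\}$.
\end{remark}

\subsection{Central limit theorems}

Let $\ell_j(t)=E[(A_j-B_j)^2(1\wedge t|A_j-B_j|)]$.

\begin{theorem}\label{th-clt}
Assume $\sum_n\rho_n^2<+\infty$ almost surely. Let $r_n\ge0$ be $\F_n$-measurable, set
\[
\sigma_n^2=r_n+\frac{q(Z_n)}{m\,Z_n(1-Z_n)S_n},
\]
and suppose that
\begin{equation}\label{eq-C}
\sum_{j>n}d_j\rho_j^2=r_n+o(\sigma_n^2),\qquad\sum_{j>n}\rho_j^2\,\ell_j(\rho_j/\sigma_n)=o(\sigma_n^2).
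\end{equation}
Then the conditional law $\mathcal K_n$ of $(Z_n-Z)/(Z_n(1-Z_n)\sigma_n)$ given $\F_n$ converges weakly to $\N(0,1)$, almost surely. Moreover, $Z$ has no atoms.
\end{theorem}

\begin{remark}\label{rem-C}
Conditions \eqref{eq-C} are the variance and Lindeberg conditions for the series $\sum_j\rho_j(A_j-B_j)$. If $A_n=B_n$, they hold with $r_n=0$ for every sampling rule. By (A4), $\sup_j\ell_j(t)\to0$ as $t\to0$. So the second condition holds whenever $\sum_{j>n}\rho_j^2=O(\sigma_n^2)$ and $\sup_{j>n}\rho_j=o(\sigma_n)$.
\end{remark}

\begin{proof}
We apply Lemma~\ref{lemma-weak} to $\eta_j$ and $\zeta_j$, with the filtration $(\G_n)$. Recall that $Z\in(0,1)$.

\noindent{\em Variance.} Let $J_j=(S_j-S_{j-1})/S_{j-1}$. We have $0\le J_j\le\Theta_j\rho_j$ and $E[J_j|\G_{j-1}]=m_j\rho_j$. Hence $J_j\to0$ and $\sum_j(J_j-m_j\rho_j)$ converges. By Abel summation, $\sum_{j>n}(J_j-m_j\rho_j)/S_{j-1}=o(1/S_n)$. Since $1/S_n=\sum_{j>n}J_j/S_j\sim\sum_{j>n}J_j/S_{j-1}$, we obtain
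\begin{equation}\label{eq-clock}
\sum_{j>n}\rho_j/S_{j-1}\sim1/(mS_n).
\end{equation}
Together with \eqref{eq-var} and \eqref{eq-C}, this gives $\sum_{j>n}E[\eta_j^2|\G_{j-1}]\sim\sigma_n^2$. In particular $\sigma_n\to0$.

\noindent{\em Remainder.} By \eqref{eq-bounds} and the Cauchy--Schwarz inequality,
\[
\sum_{j>n}E[|\zeta_j|\,|\G_{j-1}]=O\Big(\sigma_n\Big(\sum_{j>n}\rho_j^2\Big)^{1/2}\Big)=o(\sigma_n).
\]

\noindent{\em Lindeberg condition.} It suffices to treat the two terms of \eqref{eq-eta} separately. The first one is covered by \eqref{eq-C}. The second one is $O(\Theta_j|\xi_j|\sqrt{\rho_j/S_{j-1}})$, where $\xi_j=(X_j-N_jZ_{j-1})/\sqrt{N_j}$. By Hoeffding's inequality for sampling without replacement \cite{Ho}, the conditional third moments of $|\xi_j|$ are bounded. Moreover $1/(S_{j-1}\sigma_n^2)=O(1)$, uniformly in $j>n$. So the contribution of the second term is at most a constant times
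\[
\sum_{j>n}\frac{\rho_j}{S_{j-1}}E[\Gamma^2(1\wedge t\Gamma)]\Big|_{t=\sqrt{\rho_j}},
\]
which is $o(\sigma_n^2)$ by \eqref{eq-clock}.

Thus the law of $(Y_\infty-Y_n)/\sigma_n$ given $\G_n$ converges to $\N(0,1)$ almost surely. By \cite[Th.~2]{BD}, the same holds given $\F_n$. Now $Z_n=\phi(Y_n)$ with $\phi(y)=e^y/(1+e^y)$, and $\phi'(Y_n)=Z_n(1-Z_n)$. The increasing maps
\begin{equation}\label{eq-delta}
t\mapsto\frac{\phi(Y_n+\sigma_nt)-\phi(Y_n)}{\phi'(Y_n)\sigma_n}
\end{equation}
converge to the identity in $C^1$ on compact sets. This proves the convergence of $\mathcal K_n$. It follows that $P(Z=z|\F_n)\to0$ almost surely for each $z$, and so $P(Z=z)=0$.
\end{proof}

We now introduce a regularity condition which covers bounded, polynomial and stretched exponential sample sizes. Given constants $c_n\ge1$, put
\[
\tau_n=\sum_{j\le n}m_jc_j,\qquad U_n=N_n/c_n,\qquad\mu_n=E_{n-1}[U_n],\qquad Q_n=E_{n-1}[U_n^2].
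\]
\begin{itemize}
\item[(R)] We have $c_n/\tau_n\asymp n^{-\gamma}$ for some $\gamma\in(1/2,1]$, and either $d>0$ or $(c_n)$ is bounded. Moreover $P(U_n>x|\F_{n-1})\le P(\Gamma>x)$ for all $n,x$. Finally, $\mu_n\to N$ and $Q_n\to Q$ almost surely, for some random variables $N>0$ and $Q$.
\end{itemize}
The assumptions of the CLT in \cite{CLM} imply (A4) and (R), with $c_n=1$. Under (R), we always take
\[
r_n=d\,\frac{Q_{n+1}}{\mu_{n+1}^2}\sum_{j>n}\frac{c_j^2}{\tau_j^2},\qquad s_n=n^{1-2\gamma}.
\]

\begin{proposition}\label{prop-R}
Under (R), the assumptions of Theorem~\ref{th-clt} hold. Moreover $S_n\sim N\tau_n$, $\sigma_n^2\asymp s_n$, and $Z_n-Z=O(n^{-\epsilon})$ for every $\epsilon<\gamma-1/2$. If $c_n=1$, then $nZ_n^2(1-Z_n)^2\sigma_n^2$ converges almost surely to the variance found in \cite{CLM},
\[
V=Z(1-Z)\,\frac{Nq(Z)+Z(1-Z)Qd}{(mN)^2}.
\]
\end{proposition}

\begin{proof}
We can write
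\begin{equation}\label{eq-S}
S_n=S_0+\sum_{j\le n}m_jc_j\mu_j+M_n,
\end{equation}
where $M$ is a martingale with $E[(M_j-M_{j-1})^2]\le Cc_j^2$. Since $\sum_jc_j^2/\tau_j^2<+\infty$, Kronecker's lemma gives $M_n=o(\tau_n)$. Hence $S_n\sim N\tau_n$.

The sequence $b_j=j^{2\gamma}c_j^2/\tau_j^2$ is bounded, and the $U_j^2$ are conditionally dominated by the integrable variable $\Gamma^2$. Truncating $U_j^2$ at level $j$, as in Kolmogorov's strong law, we get $U_n^2=o(n)$ and $\sum_{j\le n}b_j(U_j^2-Q_j)=o(n)$. By Abel summation,
\[
\sum_{j>n}\rho_j^2\sim\frac Q{N^2}\sum_{j>n}\frac{c_j^2}{\tau_j^2}\asymp s_n,\qquad\sup_{j>n}\rho_j^2=o(s_n).
\]
Also $1/(m\tau_n)\sim\sum_{j>n}c_j/\tau_j^2=O(s_n)$, and $1/\tau_n\asymp s_n$ if $(c_n)$ is bounded. So $\sigma_n^2\asymp s_n$, and \eqref{eq-C} follows from Remark~\ref{rem-C}. The formula for $V$ is then immediate.

Finally, $E_{n-1}[\Lambda_n^2]=O(n^{-2\gamma})$. By \eqref{eq-bounds}, the series $\sum_nn^\epsilon(Y_n-Y_{n-1})$ converges for $0<\epsilon<\gamma-1/2$. Abel summation gives $Y_\infty-Y_n=O(n^{-\epsilon})$.
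\end{proof}

\subsection{Convergence in total variation and density of the limit proportion}

The following is our main result.

\begin{theorem}\label{th-tv}
Assume (R) and one of the following conditions.
\begin{itemize}
\item[(I)] $N_n=\widetilde N_n\wedge S_{n-1}$, where $\widetilde N_n$ is independent of $\F_{n-1}$ and $P(\widetilde N_n/c_n>x)\le P(\Gamma>x)$ for all $n,x$.
\item[(F)] Almost surely, $\sup_nE_{n-1}[U_n^{2+\epsilon}]<+\infty$ for some constant $\epsilon>0$, and
\begin{equation}\label{eq-Dini}
\sum_n\frac{(\mu_n-N)^2+(Q_n-Q)^2}{n}<+\infty.
\end{equation}
\end{itemize}
Then $\mathcal K_n$ converges to $\N(0,1)$ in total variation, almost surely, and the law of $Z$ is absolutely continuous. In particular, if $c_n=1$,
\[
\sup_{D\ \mathrm{Borel}}\big|P(\sqrt n(Z_n-Z)\in D\,|\,\F_n)-\N(0,V)(D)\big|\stackrel{a.s.}\longrightarrow0.
\]
\end{theorem}

No rate is required for the moments of $A_n,B_n$, nor for those of $\widetilde N_n$ in case (I). The next statement is a special case, with $c_n=1$.

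\begin{corollary}
Let the $[A_n,B_n]$ be identically distributed, with equal means and finite variances. Let $N_n=\widetilde N_n\wedge S_{n-1}$, where the $\widetilde N_n$ are identically distributed with finite variance and $\widetilde N_n$ is independent of $\F_{n-1}$. Then $Z$ has a density, and the conditional law of $\sqrt n(Z_n-Z)$ given $\F_n$ converges almost surely to $\N(0,V)$ in total variation.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th-tv}]
In case (I), we have $0\le E[\widetilde N_n]/c_n-\mu_n=O(c_n/S_{n-1})=O(n^{-\gamma})$. Replacing $c_n$ by $E[\widetilde N_n]\sim Nc_n$ preserves the assumptions, with a multiple of $\Gamma$, and changes $\sigma_n$ by a factor $1+o(1)$. So in this case we may assume $\mu_n=1+O(n^{-\gamma})$. We shall apply Lemma~\ref{lemma-tv}.
\smallskip

\noindent{\em Step 1: rates.} Say that a sequence $\xi_n\to\xi$ is {\em D-convergent} if $\sum_n|\xi_n-\xi|^2/n<+\infty$. This property is preserved by smooth maps. It is also preserved by Ces\`aro means, by Jensen's inequality. In both cases $(\mu_n)$ is D-convergent, and so is $(Z_n)$, by Proposition~\ref{prop-R}.

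We claim the same for $S_n/\tau_n$, and hence for $S_{n-1}/\tau_n$. By (R),
\[
\sum_{n\ge j}\frac1{n\tau_n}\le Cj^{\gamma-1}\sum_{n\ge j}\frac{c_n}{\tau_n^2}\le\frac{C'j^{\gamma-1}}{\tau_j}\le\frac{C''}{jc_j}.
\]
For the martingale in \eqref{eq-S}, this gives $E[\sum_nM_n^2/(n\tau_n^2)]\le C\sum_jc_j/(j\tau_j)<+\infty$. For the other term, Jensen's inequality gives
\[
\sum_n\frac1n\Big(\frac1{\tau_n}\sum_{j\le n}m_jc_j(\mu_j-N)\Big)^2\le C\sum_j\frac{(\mu_j-N)^2}j<+\infty.
\]

\noindent{\em Step 2: truncation.} Let $T_n=\Theta_nU_n$, $G_n=\{T_n\le\sqrt n\}$ and $\Delta_n=(Y_n-Y_{n-1})I_{G_n}$. Given $\F_{n-1}$, the variable $T_n$ is stochastically dominated by the product $T$ of two independent copies of $\Gamma$. Since $E[T^2]<+\infty$, for every $p>2$ we have
\begin{equation}\label{eq-T}
\sum_n\Big(P(T>\sqrt n)+\frac{E[T;T>\sqrt n]}{\sqrt n}+\frac{E[(T\wedge\sqrt n)^p]}{n^{p/2}}\Big)<+\infty.
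\end{equation}
The same holds for $\Gamma$. In particular $G_n$ occurs eventually.

Moreover, $\Lambda_n/\sqrt{s_n}=\kappa_nT_n/\sqrt n$, with $(\kappa_n)$ predictable and almost surely bounded. By \eqref{eq-bounds},
\begin{gather*}
|E_{n-1}[\Delta_n]|\le E_{n-1}[\Lambda_n;G_n^c]+E_{n-1}[\Lambda_n^2],\\
|\Delta_n|^3+|\Delta_n^2-\eta_n^2I_{G_n}|\le3\Lambda_n^3I_{G_n}.
\end{gather*}
We have $E_{n-1}[\Lambda_n^2]/\sqrt{s_n}=O(n^{-\gamma-1/2})$ and $s_n\le1$. So \eqref{eq-T} gives condition (i) of Lemma~\ref{lemma-tv}, with $E_{n-1}[\eta_n^2;G_n]$ in place of $v_n$.
\smallskip

\noindent{\em Step 3: the conditional variance.} Replacing $\rho_n(1-\rho_n)/(S_{n-1}-1)$ by $\rho_n/S_{n-1}$ in \eqref{eq-var} changes this factor by at most $\rho_n^2/n$. Thus
\[
E_{n-1}[\eta_n^2;G_n]=\frac{c_n^2}{S_{n-1}^2}\sum_{i=1}^4g_{n,i}\,\varphi_i(Z_{n-1})+O(s_n/n^2),
\]
where $\varphi(z)=\big(1,\frac{1-z}z,\frac z{1-z},2\big)$ and
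\[
g_n=E_{n-1}\Big[\Big(U_n^2(A_n-B_n)^2,\frac{U_nA_n^2}{c_n},\frac{U_nB_n^2}{c_n},\frac{U_nA_nB_n}{c_n}\Big);G_n\Big].
\]
We claim that there are bounded {\em non-random} vectors $\alpha_n$, with non-negative entries, and predictable D-convergent vectors $\beta_n$ such that
\begin{equation}\label{eq-factor}
\sum_n\frac{|g_{n,i}-\alpha_{n,i}\beta_{n,i}|}n<+\infty,\qquad i=1,\dots,4.
\end{equation}

In case (I), we have $c_n\sqrt n<S_{n-1}$ eventually, because $\gamma>1/2$. Then the cap $S_{n-1}$ plays no role on $G_n$. So $g_n$ equals the non-random vector $\alpha_n$ obtained by replacing $U_n$ with an independent copy of $\widetilde N_n/c_n$. We take $\beta_n=(1,1,1,1)$.

In case (F), take $\beta_n=(Q_n,\mu_n,\mu_n,\mu_n)$ and
\[
\alpha_n=E\big[\big((A_n-B_n)^2,A_n^2/c_n,B_n^2/c_n,A_nB_n/c_n\big);\Theta_n\le\sqrt n\big].
\]
By (A3), $\alpha_{n,i}\beta_{n,i}$ is $g_{n,i}$ with $G_n$ replaced by $\{\Theta_n\le\sqrt n\}$. Each entry of the integrand is at most $T_n^2$, since $U_n\ge1/c_n$. Hence
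\[
|g_{n,i}-\alpha_{n,i}\beta_{n,i}|\le n^{-\epsilon/2}E_{n-1}[U_n^{2+\epsilon}]\,E[(\Gamma\wedge\sqrt n)^{2+\epsilon}]+nP(\Gamma>\sqrt n),
\]
and \eqref{eq-factor} follows from \eqref{eq-T}.

Define $W_{n,i}=(\tau_n/S_{n-1})^2\beta_{n,i}\varphi_i(Z_{n-1})$ and $v_n=(c_n/\tau_n)^2\langle\alpha_n,W_n\rangle$. By \eqref{eq-factor}, condition (i) of Lemma~\ref{lemma-tv} holds with this $v_n$. By Step 1, $(W_n)$ is D-convergent. Uniform integrability gives
\[
v_n=\frac{c_n^2}{N^2\tau_n^2}\Big(dQ+\frac{Nq(Z)}{c_nZ(1-Z)}+o(1)\Big).
\]
Therefore $v_n=O(s_n/n)$ and $\sum_{j>n}v_j\sim\sigma_n^2$.
\smallskip

\noindent{\em Step 4: prediction of the remaining variance.} Set
\[
\overline W_n=\frac1n\sum_{j\le n}W_j,\qquad\Xi_n=\sum_{j>n}\frac{c_j^2}{\tau_j^2}\alpha_j,\qquad R_n=\langle\Xi_n,\overline W_n\rangle.
\]
Then $R_n$ is predictable and $R_n=\sum_{j>n}v_j+o(s_n)\sim\sigma_n^2$. This gives condition (ii). Moreover,
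\[
v_n+R_n-R_{n-1}=\Big\langle\frac{c_n^2}{\tau_n^2}\alpha_n+\frac{\Xi_n}n,\ W_n-\overline W_{n-1}\Big\rangle=O\Big(\frac{s_n}n|W_n-\overline W_{n-1}|\Big).
\]
Since $(W_n)$ and $(\overline W_n)$ are D-convergent to the same limit, condition (iii) holds.
\smallskip

\noindent{\em Step 5: conclusion.} By Lemma~\ref{lemma-tv}, the conditional law of $\sum_{j>n}\Delta_j/\sqrt{R_n}$ converges to $\N(0,1)$ in total variation. The probability $P(\bigcup_{j>n}G_j^c\,|\F_n)$ tends to $0$ almost surely, so the same holds for $(Y_\infty-Y_n)/\sigma_n$. By Scheff\'e's lemma, the maps \eqref{eq-delta} preserve this convergence. This proves the statement on $\mathcal K_n$. If $D$ is a Lebesgue null set, it follows that $P(Z\in D|\F_n)\to0$ almost surely, and so $P(Z\in D)=0$.
\end{proof}

\section{Examples and optimality}\label{examples}

\noindent\textbf{Example 1} ({\em $N_n$ dependent on $Z_{n-1}$}).
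Let $(N_n)$ be uniformly bounded, with $E_{n-1}[N_n]=f(Z_{n-1})$ and $E_{n-1}[N_n^2]=g(Z_{n-1})$ for H\"older continuous functions $f,g$. By Theorem~\ref{th-threshold}, (R) holds with $c_n=1$. By Proposition~\ref{prop-R}, (F) holds too. So $Z$ has a density.
\smallskip

\noindent\textbf{Example 2} ({\em growing samples}).
Let $d>0$ and $N_n=c_n\wedge S_{n-1}$, where $c_n=\lceil n^\alpha\rceil$ with $\alpha>0$, or $c_n=\lceil\exp(n^\beta)\rceil$ with $0<\beta<1/2$. The urn at least doubles whenever $N_n=S_{n-1}$, so $N_n=c_n$ infinitely often. If this happens at a large time $n$, then $S_n\ge2c_n\ge c_{n+1}$. Hence $N_n=c_n$ eventually, and (R) and (I) hold.

In the first case, the conditional law of $\sqrt n(Z_n-Z)$ converges in total variation to $\N(0,\,d(\alpha+1)^2Z^2(1-Z)^2/m^2)$. In the second case $\gamma=1-\beta$, and the fluctuations are Gaussian, of order $n^{\beta-1/2}$. In both cases $Z$ has a density.

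The range $\beta<1/2$ cannot be enlarged. Indeed, for every sampling rule and all $k<n$,
\[
\ln\frac{S_n}{S_k}\le\sum_{k<j\le n}\Theta_j\rho_j\le\Big(\sum_{j\le n}\Theta_j^2\Big)^{1/2}\Big(\sum_{j>k}\rho_j^2\Big)^{1/2},
\]
and $\sum_{j\le n}\Theta_j^2=O(n)$. So $\sum_n\rho_n^2<+\infty$ forces $\ln S_n=o(\sqrt n)$. For $\beta\ge1/2$ this would give $\rho_n=1$ eventually, which is a contradiction. By Theorem~\ref{th-threshold}, $(Z_n)$ then has no limit in $(0,1)$.
\smallskip

The last example shows that condition \eqref{eq-Dini} is optimal.

\begin{theorem}\label{th-singular}
Let $a+b\ge3$, and let the $[A_n,B_n]$ be identically distributed and bounded, with equal means and $d>0$. Let $\epsilon_n\downarrow0$ satisfy $\sum_n\epsilon_n^2/n=+\infty$. Then there is a sampling rule with $N_n\in\{1,2,3\}$, depending only on $n$ and $Z_{n-1}$, such that
\[
E_{n-1}[N_n]=2,\qquad|E_{n-1}[N_n^2]-9/2|\le\epsilon_n,
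\]
and the law of $Z$ is singular with respect to Lebesgue measure.
\end{theorem}

This urn satisfies the assumptions of \cite{CLM}. So the weak CLT holds and $Z$ has no atoms, while $\mathcal K_n$ stays at total variation distance $1$ from $\N(0,1)$.

\begin{proof}
{\em Step 1: the rule.} With $z=\phi(y)$, set
\[
w(y)=\frac1{4m^2}\Big(\frac{9d}2+\frac{2q(z)}{z(1-z)}\Big),\qquad L_n=\int_0^{Y_n}w(y)^{-1/2}\,dy.
\]
For $k\ge1$, let $\lambda_k=10^k$, $I_k=\{n:\lambda_k^2/4<n\le\lambda_k^2\}$ and $\delta_k=\frac12\wedge\epsilon_{\lambda_k^2}$. The sequence $(\delta_k)$ is non-increasing, and $\sum_k\delta_k^2=+\infty$ by condensation. Put $\theta_n=-\delta_k\cos(\lambda_kL_{n-1})$ for $n\in I_k$, and $\theta_n=0$ for all other $n$. We choose
\[
P(N_n=1|\F_{n-1})=P(N_n=3|\F_{n-1})=1/4+\theta_n/2.
\]
Then $E_{n-1}[N_n]=2$ and $E_{n-1}[N_n^2]=9/2+\theta_n$, as required.

By Theorem~\ref{th-threshold}, $(L_n)$ converges. Its limit $L$ is the image of $Z$ under a diffeomorphism, so it suffices to prove that $L$ has a singular law. By \eqref{eq-S} and Azuma's inequality, $S_n=2mn(1+O(n^{-1/3}))$. Let $\Delta_n=L_n-L_{n-1}$. From \eqref{eq-bounds}, \eqref{eq-var} and Taylor's formula we get
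\begin{equation}\label{eq-L}
\begin{gathered}
E_{n-1}[\Delta_n]=O(n^{-2}),\qquad E_{n-1}[|\Delta_n|^3]=O(n^{-3}),\\
E_{n-1}[\Delta_n^2]=n^{-2}\big(1+\kappa_n\theta_n+O(n^{-1/3})\big),
\end{gathered}
\end{equation}
where $\kappa_n=d/(4m^2w(Y_{n-1}))$ converges to a positive limit.
\smallskip

\noindent{\em Step 2: a lacunary test function.} Let $\alpha_k=\delta_k/\sum_{j\le k}\delta_j^2$. This sequence is non-increasing. By the Abel--Dini theorem, $\sum_k\alpha_k^2<+\infty$ and $\Sigma_l=\sum_{k\le l}\alpha_k\delta_k\to+\infty$. Define
\[
F_n(x)=\sum_k\alpha_ke^{-\lambda_k^2/(2n)}\cos(\lambda_kx).
\]
By lacunarity, $\|F_n^{(i)}\|_\infty=O(n^{i/2})$ for $i\ge1$. By the heat equation, $F_n-F_{n-1}=-F_n''/(2n^2)+O(n^{-2})$. By the Cauchy--Schwarz inequality,
\[
\sum_n\frac{\|F_n'\|_\infty^2}{n^2}\le C\sum_k\alpha_k^2\sum_nn^{-3/2}\lambda_ke^{-\lambda_k^2/(2n)}<+\infty.
\]
Thus the increments of $F_n(L_n)$ have summable conditional variances. By \eqref{eq-L}, their conditional means are $\kappa_n\theta_nF_n''(L_{n-1})/(2n^2)+O(n^{-4/3})$. Hence
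\begin{equation}\label{eq-F}
F_n(L_n)-\sum_{j\le n}\frac{\kappa_j\theta_jF_j''(L_{j-1})}{2j^2}\quad\text{converges almost surely.}
\end{equation}

\noindent{\em Step 3: the drift diverges.} Let $\chi_k=\lambda_k^2\sum_{n\in I_k}n^{-2}\cos^2(\lambda_kL_{n-1})$. Note that $\lambda_k^2\sum_{n\in I_k}n^{-2}$ is at most $3$ and tends to $3$. By \eqref{eq-L}, the total increment of $\cos(2\lambda_kL_n)$ over $I_k$ equals
\[
\xi_k-2\lambda_k^2\sum_{n\in I_k}n^{-2}\cos(2\lambda_kL_{n-1})+o(1),
\]
where $\xi_k$ is a sum of martingale differences with total conditional variance $O(1)$. This increment is at most $2$. Since $2\cos^2t=1+\cos2t$, we deduce $\chi_k\ge1+\xi_k/4-o(1)$. The series $\sum_k\alpha_k\delta_k\xi_k$ converges almost surely, and so
\[
\sum_{k\le l}\alpha_k\delta_k\chi_k\ge(1-o(1))\Sigma_l.
\]
We now separate the frequency $\lambda_k$ in $F_n''$ from the higher and the lower ones:
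\[
\sum_{n\in I_k}\frac{\theta_nF_n''(L_{n-1})}{n^2}\ge\delta_k\Big(e^{-2}\alpha_k\chi_k-3\alpha_k\sum_{i\ge1}100^ie^{-100^i/2}-3\sum_{j<k}\alpha_j100^{j-k}\Big).
\]
Since $(\delta_k)$ is non-increasing, $\sum_{k\le l}\delta_k\sum_{j<k}\alpha_j100^{j-k}\le\Sigma_l/99$. Therefore
\[
\sum_{n\le\lambda_l^2}\frac{\theta_nF_n''(L_{n-1})}{n^2}\ge\Big(e^{-2}-\frac1{100}-\frac3{99}-o(1)\Big)\Sigma_l,
\]
and the constant is positive. The same bounds show that the sum of the absolute values of the terms is $O(\Sigma_l)$. As $\lim_n\kappa_n>0$, \eqref{eq-F} gives $F_n(L_n)\to+\infty$ almost surely along $n=\lambda_l^2$.
\smallskip

\noindent{\em Step 4: singularity.} We have $|F_n(L)-F_n(L_n)|\le C\sqrt n|L-L_n|$, which is bounded in probability by Proposition~\ref{prop-R}. So $F_{n_i}(L)\to+\infty$ almost surely along some non-random sequence $(n_i)$. On the other hand, $F_n$ is $2\pi$-periodic and $\int_0^{2\pi}F_n^2\le\pi\sum_k\alpha_k^2$. By Fatou's lemma, the set $\{x:F_{n_i}(x)\to+\infty\}$ is Lebesgue null. It contains $L$ almost surely.
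\end{proof}

\appendix

\section{Technical results}

In this appendix $(\F_n)$ is any filtration such that each $\F_n$ is generated by a countable partition. This is the case for both filtrations of Section~\ref{model}. The first lemma is a variant of the almost sure conditional CLT of \cite{Cr09}.

\begin{lemma}\label{lemma-weak}
Let $\eta_n$, $\zeta_n$ and $\sigma_n>0$ be adapted, with $E_{n-1}[\eta_n]=0$. Suppose that, almost surely,
\begin{gather*}
\sum_{j>n}E_{j-1}[\eta_j^2]\sim\sigma_n^2,\qquad\sum_{j>n}E_{j-1}[|\zeta_j|]=o(\sigma_n),\\
\sum_{j>n}E_{j-1}\big[\eta_j^2(1\wedge|\eta_j|/\sigma_n)\big]=o(\sigma_n^2).
\end{gather*}
Then the conditional law of $\sigma_n^{-1}\sum_{j>n}(\eta_j+\zeta_j)$ given $\F_n$ converges weakly to $\N(0,1)$, almost surely.
\end{lemma}

\begin{proof}
Let $\xi_n$ be the sum of the absolute values of the three relative errors. By \cite[Th.~2]{BD}, $E_n[\xi_n\wedge1]\to0$ almost surely. Fix an $\omega$ for which this holds, and let $P_n=P(\cdot|\F_n)(\omega)$. Under $P_n$, the variable $\sigma_n$ is constant and $\xi_n\to0$ in probability. Stop the $n$-th row before its total conditional variance exceeds $2\sigma_n^2$, and cut it after sufficiently many terms. Then $(\eta_j/\sigma_n)_{j>n}$ is a square integrable martingale difference array. Its total conditional variance tends to $1$ and it satisfies the conditional Lindeberg condition, both in probability. By the martingale CLT \cite[Cor.~3.1]{HH}, its sum converges in law to $\N(0,1)$. The sum of the $\zeta_j/\sigma_n$ tends to $0$ in probability, by stopping and Markov's inequality.
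\end{proof}

\begin{lemma}\label{lemma-tv}
Let $s_n=n^{-\theta}$ with $\theta>0$. Let $\Delta_n$ be adapted, and let $v_n\ge0$ and $R_n>0$ be predictable. Set $e_n=v_n+R_n-R_{n-1}$. Suppose that, almost surely,
\begin{itemize}
\item[(i)] $\displaystyle\sum_n\Big(\frac{|E_{n-1}[\Delta_n]|}{s_n^{1/2}}+\frac{|E_{n-1}[\Delta_n^2]-v_n|}{s_n}+\frac{E_{n-1}[|\Delta_n|^3]}{s_n^{3/2}}\Big)<+\infty$;
\item[(ii)] $v_n=O(s_n/n)$ and $R_n\asymp s_n$;
\item[(iii)] $\sum_nne_n^2/s_n^2<+\infty$.
\end{itemize}
Then the conditional law of $R_n^{-1/2}\sum_{j>n}\Delta_j$ given $\F_n$ converges to $\N(0,1)$ in total variation, almost surely.
\end{lemma}

\begin{proof}
Replacing $\Delta_n$ by $\Delta_nI_{\{\Delta_n^2\le s_n\}}$ preserves (i), and almost surely changes only finitely many terms. So we may assume $\Delta_n^2\le s_n$. By (i) and (ii), $Y_n=\sum_{j\le n}\Delta_j$ converges to some $Y_\infty$. By (iii) and the Cauchy--Schwarz inequality, $\sum_{j>n}|e_j|=o(s_n)$, so that $\sum_{j>n}v_j\sim R_n$. Lemma~\ref{lemma-weak}, with $\zeta_j=E_{j-1}[\Delta_j]$, then gives weak convergence. We upgrade it by means of an $L^2$ bound.

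Fix $\lambda\in(0,1)$ and set
\[
u_n=\lambda s_n,\qquad t_n=u_{n-1}-u_n\asymp s_n/n,\qquad a_n=R_n-2u_n.
\]
Below, the constants $C$ and those in $O(\cdot)$ are non-random and depend only on $\lambda$ and $\theta$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\mathbb R)$.
\smallskip

\noindent{\em Step 1: a smoothing kernel.} Let $g_r$ be the $\N(0,r)$ density, with $g_0$ the Dirac mass. Define
\[
\psi_u(x)=\frac{2u^{3/2}}{\pi(u+x^2)^2},\qquad p(x;r,u)=(g_r*\psi_u)(x).
\]
The Fourier transform of $\psi_u$ is $(1+\sqrt u|\xi|)e^{-\sqrt u|\xi|}$. So $\partial_rp=p''/2$, and $\partial_u$ acts on $p$ as the Fourier multiplier $-\xi^2/(2+2\sqrt u|\xi|)$. In particular, $\mathcal L=\partial_x^2-\partial_u$ acts as a multiplier which is at most $-\xi^2/2$ and does not depend on $r$.

We have $|\partial_x^j\partial_u^l\psi_u|\le Cu^{-j/2-l}\psi_u$. Also, $\psi_1(x+y)/\psi_1(x)$ lies between $(2+2y^2)^{-2}$ and $(2+2y^2)^2$. Hence $\psi_u$ changes by a factor bounded above and below when we translate it by $O(\sqrt u)$, convolve it with $g_{O(u)}$, or replace $u$ by a comparable value. Convolving with $g_{r\wedge r'}$, we deduce
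\begin{equation}\label{eq-kernel}
|\partial_x^j\partial_r^i\partial_u^lp(x+y;r',u')|\le Cs_n^{-j/2-i-l}\,p(x;r,u_{n-1})
\end{equation}
whenever $j+2i+2l\le4$, $r,r'\ge0$, $y^2\le s_n$, $|r-r'|\le s_n$ and $u'\in[u_n,u_{n-1}]$.
\smallskip

\noindent{\em Step 2: one time-step.} When $a_n\ge0$, put $p_n(x)=p(x-Y_n;a_n,u_n)$. Let $\delta_n=(v_n+|e_n|+t_n)/s_n$. Let $\pi_n$ be the $n$-th term of the series in (i), plus $\delta_n^2+ne_n^2/s_n^2$. Then $(\pi_n)$ is predictable and almost surely summable.

Suppose $a_{n-1},a_n\ge0$ and $\delta_n\le1/2$. We expand $p_n$ to the second order in $\Delta_n$, and then to the first order in $(r,u)$. The increments of $r$ and $u$ are $e_n-v_n+2t_n$ and $-t_n$. Bounding the remainders by \eqref{eq-kernel}, we obtain, pointwise in $x$,
\begin{equation}\label{eq-step}
\begin{gathered}
E_{n-1}[p_n]=p_{n-1}+\Phi_n+O(\pi_n)\,p_{n-1},\\
\Phi_n=\tfrac12e_np_{n-1}''+t_n\mathcal Lp_{n-1},\qquad|\Phi_n|\le C\delta_np_{n-1}.
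\end{gathered}
\end{equation}
Here $\mathcal L$ is the non-random multiplier corresponding to $u=u_{n-1}$.
\smallskip

\noindent{\em Step 3: the energy decreases.} Let $M$ be a large constant. Fix $k\ge1$ and define $w_k=I_{\{a_k>0\}}$. For $n>k$, define the predictable weights
\[
\widetilde w_n=w_{n-1}I_{\{a_n>0,\ \pi_n\le M^{-2}\}},\qquad w_n=\widetilde w_n(1-M\pi_n).
\]
Work on a fixed atom of $\F_k$ on which $a_k>0$, and set $f_n=E_k[w_np_n]$. For a given $n>k$, let
\[
f=E_k[\widetilde w_np_{n-1}],\qquad h=E_k[\widetilde w_n\pi_np_{n-1}],\qquad J=\tfrac12E_k[\widetilde w_ne_np_{n-1}'].
\]
Note that $0\le f\le f_{n-1}$. On $\{\widetilde w_n>0\}$ we have $\delta_n\le1/M$. So, for $M$ large, \eqref{eq-step} gives
\[
(1-M\pi_n)E_{n-1}[p_n]\le p_{n-1}+\Phi_n-\tfrac M2\pi_np_{n-1}.
\]
Taking expectations, we find
\[
0\le f_n\le f+\Psi,\qquad\Psi=J'+t_n\mathcal Lf-\tfrac M2h.
\]
We have $e_n^2/s_n\le Ct_n\pi_n$, and $\delta_n^2+M^2\pi_n^2\le2\pi_n$ on $\{\widetilde w_n>0\}$. By \eqref{eq-kernel} and the Cauchy--Schwarz inequality for $E_k$, it follows that, pointwise,
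\[
J^2\le Ct_nfh,\qquad\Psi^2\le Cfh,
\]
with $C$ independent of $M$. Integrating by parts, we get
\begin{align*}
\|f_n\|^2&\le\|f\|^2+2\|f'\|\,\|J\|-t_n\|f'\|^2-M\langle f,h\rangle+\|\Psi\|^2\\
&\le\|f\|^2+\|J\|^2/t_n-M\langle f,h\rangle+\|\Psi\|^2\ \le\ \|f\|^2-(M-2C)\langle f,h\rangle.
\end{align*}
Choosing $M\ge2C$, we obtain $\|f_n\|\le\|f_{n-1}\|$. Therefore $\|f_n\|\le\|f_k\|\le\|g_{a_k}\|$ for all $n\ge k$.

Let $w^{(k)}=\lim_nw_n$. The measures $E_k[w^{(k)}p_n(x)]\,dx$ are dominated by $f_n(x)\,dx$. They converge weakly to $\nu_k(dx)=E_k[w^{(k)};Y_\infty\in dx]$, because $a_n,u_n\to0$. So $\nu_k$ has a density whose $L^2$ norm is at most $\|g_{a_k}\|$.
\smallskip

\noindent{\em Step 4: conclusion.} Fix $\epsilon\in(0,1)$, and consider the event $\Omega_\lambda=\{2u_n\le\epsilon R_n\text{ eventually}\}$. On it, $w^{(k)}\to1$ as $k\to+\infty$, since $(\pi_n)$ is summable. By \cite[Th.~2]{BD}, the mass of $\nu_k$ tends to $1$ almost surely on $\Omega_\lambda$.

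Let $\varphi_k$ be the density of the image of $\nu_k$ under $x\mapsto(x-Y_k)/\sqrt{R_k}$. The measure $\varphi_k(x)\,dx$ is dominated by the conditional law in the statement. So, on $\Omega_\lambda$, it converges weakly to $\N(0,1)$, and $\langle\varphi_k,g_1\rangle\to\|g_1\|^2$. By Step 3, $\|\varphi_k\|^2\le(1-\epsilon)^{-1/2}\|g_1\|^2$ eventually. Hence
\[
\limsup_k\|\varphi_k-g_1\|^2\le\big((1-\epsilon)^{-1/2}-1\big)\|g_1\|^2.
\]
For every $L>0$, the total variation distance in the statement is at most
\[
\int(g_1-\varphi_k)^+\le\sqrt{2L}\,\|\varphi_k-g_1\|+\int_{|x|>L}g_1.
\]
By (ii), $\Omega_\lambda$ increases to an event of probability one as $\lambda\downarrow0$. We conclude by letting $\lambda\to0$, then $\epsilon\to0$, and then $L\to+\infty$, along sequences.
\end{proof}

\end{document}
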